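\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\HP}{{\R^2_+}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[An Elementary Proof of the Kenig--Rule Theorem]{An Elementary Proof of
the Kenig--Rule Theorem on Non-symmetric Elliptic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Our subject is the Dirichlet problem
\begin{equation} \label{dirichlet}
\left\{ \begin{array}{ll} Lu = 0 & \text{in } \Omega, \\
u = f_0 & \text{on } \partial\Omega, \end{array} \right.
\end{equation}
together with the Neumann problem
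\begin{equation} \label{neumann}
\left\{ \begin{array}{ll} Lu = 0 & \text{in } \Omega, \\
\nu \cdot A\nabla u = g_0 & \text{on } \partial\Omega, \end{array} \right.
\end{equation}
in a region $\Omega = \{X = (x,t) \in \R^2 \,|\, t > \phi(x)\}$ with $\phi$
Lipschitz. The operator is $L = \div A\nabla$, where $A = A(x) = (a_{ij}(x))$ is
a real measurable $2 \times 2$ matrix which does not depend on $t$. We ask that,
for some positive $\lambda$ and $\Lambda$,
\begin{equation} \label{ellipticity}
|a_{ij}| \leq \Lambda \qquad \text{and} \qquad
A\xi \cdot \xi \geq \lambda|\xi|^2 \quad (\xi \in \R^2).
\end{equation}
No symmetry is required. We write $\nu$ for the outward unit normal,
$\partial_\tau$ for the arc length derivative on $\partial\Omega$ and $d\sigma$
for arc length measure.

Some notation is needed to state the result. Put
$\delta(X) = \operatorname{dist}(X,\partial\Omega)$ and fix an aperture $a > 0$.
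For $Q \in \partial\Omega$ set
$\Gamma(Q) = \{X \in \Omega \,|\, |X - Q| \leq (1+a)\delta(X)\}$ and
\[
\widetilde{N}(\nabla u)(Q) = \sup_{X \in \Gamma(Q)}
\Big( \fint_{B_{\delta(X)/2}(X)} |\nabla u|^2 \Big)^{\frac12}.
\]
A function has \emph{finite energy} if its gradient lies in $L^2(\Omega)$. By a
\emph{solution to \eqref{dirichlet}} we mean a weak solution of $Lu = 0$ with
finite energy and trace $f_0$. By a \emph{solution to \eqref{neumann}} we mean a
function $u$ of finite energy such that
\[
\int_\Omega A\nabla u \cdot \nabla\Phi = \int_{\partial\Omega} g_0\Phi \, d\sigma
\qquad \text{for all } \Phi \in C^\infty_0(\R^2).
\]
The solutions studied by Kenig and Rule \cite[Lemmata 1.1 and 1.2]{KR} are of
this kind, so the properties below imply those of the same name in \cite{KR}.

\begin{definition}
(i) The regularity problem $(R)_p$ holds if every solution to \eqref{dirichlet}
with $\partial_\tau f_0 \in L^p(\partial\Omega)$ satisfies
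\[
\|\widetilde{N}(\nabla u)\|_{L^p(\partial\Omega)} \leq
C(p)\|\partial_\tau f_0\|_{L^p(\partial\Omega)}.
\]
(ii) The Neumann problem $(N)_p$ holds if every solution to \eqref{neumann} with
$g_0 \in L^p(\partial\Omega)$ satisfies
\[
\|\widetilde{N}(\nabla u)\|_{L^p(\partial\Omega)} \leq
C(p)\|g_0\|_{L^p(\partial\Omega)}.
\]
Apart from the fixed aperture, $C(p)$ may depend only on $p$, $\lambda$,
$\Lambda$ and $\|\phi'\|_{L^\infty}$.
\end{definition}

We give a new proof of the main theorem of \cite{KR}.

\begin{theorem} \label{main}
There is a $p_0 > 1$, depending only on $\lambda$, $\Lambda$ and
$\|\phi'\|_{L^\infty}$, such that $(R)_p$ and $(N)_p$ hold for $1 < p < p_0$.
\end{theorem}

For symmetric $A$ the Rellich identity allows one to take $p = 2$ (see Jerison
and Kenig \cite{JK} and Kenig and Pipher \cite{KP}). Without symmetry no single
exponent works for all $A$ \cite[Appendix]{KR}. Kenig and Rule start from two
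results of Kenig, Koch, Pipher and Toro \cite{KKPT}: the solvability of the
adjoint Dirichlet problem in some $L^q$, and the comparability of the square
function with the non-tangential maximal function. These give an estimate for
$\nabla u$ on the boundary. To carry it into the domain they bound layer
potentials, using the fundamental solution and its conjugate, a reduction to
triangular matrices, a matrix $T(b)$ theorem and David's build-up scheme. Layer
potentials also underlie Barton's extension to almost real coefficients \cite{B}
and, together with the solution of the Kato problem, the treatment of $(R)_p$ in
higher dimensions by Hofmann, Kenig, Mayboroda and Pipher \cite{HKMP2}.
Pasquariello, Pipher and Ulmer \cite{PPU} have recently obtained $(R)_p$ without
layer potentials. They too start from the adjoint Dirichlet problem, and use
square function bounds for the Poisson--Dirichlet problem and for a heat
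semigroup with rough coefficients. Mourgoglou \cite{M} has shown that the
statement about $(N)_p$ fails in higher dimensions.

The proof given here uses none of these results, not even those of \cite{KKPT}.
Besides textbook facts about elliptic equations, it needs only Plancherel's
theorem, the maximal theorem and the lemmata of John--Nirenberg and Gehring.
There are two main points. First, a Fourier transform in $t$ turns the equation
into an ordinary differential equation, and this bounds
$\widetilde{N}(\nabla u)$ \emph{pointwise} by the Hardy--Littlewood maximal
function of $\nabla u|_{\partial\Omega}$. Secondly, an explicit formula gives an
approximate solution with prescribed Cauchy data, with no smallness condition on
$A$ or $\phi$. Test functions built from it yield all we need on the boundary.

Several ingredients have earlier sources. As in \cite{KR}, we use conjugate
solutions to pass from $(R)_p$ to $(N)_p$ and in a duality argument going back to
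Verchota \cite{V}. Our first-order system is a planar form of that of Auscher,
Axelsson and McIntosh \cite{AAM}. Lemma \ref{ode} is proved by the familiar
method of exponential weights, and pointwise kernel bounds in one dimension were
applied to planar problems with diagonal $A$ by Auscher and Tchamitchian
\cite{AT}. The approximate solution is modelled on the Dahlberg--Kenig--Stein
distance function \cite{D}, on its variant in \cite{HKMP1} and on Semmes' almost
holomorphic extensions \cite{Se}. The logarithmic test function is Moser's
\cite{Mo}. Feneuil, Li and Mayboroda \cite{FLM} estimate the logarithm of a
solution divided by a smooth distance; they use the $A_\infty$ property of
elliptic measure to do so, whereas we deduce a reverse H\"older inequality from
such a computation. The last step is a good-$\lambda$ argument in the manner of
Caffarelli and Peral \cite{CP} and Shen \cite{Sh}; see also Dindo\v{s} and Kirsch
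\cite{DK}.

Section \ref{prelim} collects the standard facts and reduces Theorem \ref{main}
to smooth coefficients in the half-plane. Section \ref{reduct} contains the
pointwise bound. In Section \ref{local} we estimate the conormal derivative when
the data are supported in an interval and when they vanish on an interval.
Section \ref{global} combines the two cases.

Positive constants denoted by $C$ or $c$ depend only on $\lambda$ and $\Lambda$
(and, before the boundary is flattened, on $\|\phi'\|_{L^\infty}$). Any further
dependence is displayed, as in $C(p)$.

\section{Preliminaries} \label{prelim}

We identify $\R$ with the boundary of $\HP = \{t > 0\}$. For a bounded open
interval $I$, let $\beta I$ be the concentric interval of length $\beta|I|$ and
let $T(I) = I \times (0,|I|)$. The maximal function on $\R$ is
$M(F)(x) = \sup_{I \ni x} \fint_I |F|$; allowing $x$ to be an endpoint of $I$
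does not change it. For $K > 1$ put
\[
N_K(\nabla u)(x_0) = \sup_{r > 0} \Big( \frac{1}{r^2} \int_{r/K}^{Kr}
\int_{|x - x_0| < Kr} |\nabla u|^2 \, dx\,dt \Big)^{\frac12}.
\]

We use freely the maximum principle and the interior inequalities of Caccioppoli
and Harnack \cite[Ch.~8]{GT}, as well as the next three classical lemmata. The
first is Caccioppoli's inequality and Moser's local bound \cite[Thm 4.1]{HL} for
the subsolution obtained on extending $|w|$ by zero to $t < 0$.

\begin{lemma} \label{moser}
Let $1 \leq \alpha < \beta$ and $q > 0$. If $w \in W^{1,2}(T(\beta I))$ solves
$Lw = 0$ and vanishes on $\beta I$, then
\[
\sup_{T(\alpha I)} |w| + \|\nabla w\|_{L^2(T(\alpha I))} \leq
C(\alpha,\beta,q) \Big( \fint_{T(\beta I)} |w|^q \Big)^{\frac1q}.
\]
\end{lemma}

\begin{lemma}[John and Nirenberg \cite{JN}] \label{jn}
Write $b_I = \fint_I b$. If $\fint_I |b - b_I| \leq 1$ for every $I$, then
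$\fint_I |b - b_I|^q \leq C(q)$ for every $I$ and every $1 < q < \infty$.
\end{lemma}

\begin{lemma}[Gehring \cite{G}] \label{gehring}
Let $0 \leq k \in L^1(I)$ satisfy $\fint_{I'} k \leq C_0(\fint_{I'} k^{1/2})^2$
for all intervals $I' \subset I$. Then there are $p_0 \in (1,2]$ and $C_1$,
depending only on $C_0$, such that
$(\fint_I k^{p_0})^{1/p_0} \leq C_1 \fint_I k$.
\end{lemma}

By Hardy's inequality, a function of finite energy on $\HP$ with zero trace is a
limit in energy of functions in $C^\infty_0(\HP)$. It is therefore an admissible
test function for any solution of finite energy.

Next we recall conjugates. Let
\[
J = \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix} \qquad \text{and} \qquad
B = \frac{1}{a_{11}} \begin{pmatrix} \det A & a_{21} \\ -a_{12} & 1 \end{pmatrix}.
\]
If $Lu = 0$ in $\HP$, there is a function $\tilde u$, the \emph{conjugate} of
$u$, with $J\nabla\tilde u = A\nabla u$. The matrix $\widetilde{A} = A^t/\det A$
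is again bounded, elliptic and independent of $t$, and
$\widetilde{A}\nabla\tilde u = -J\nabla u$ is divergence free. For $v$ of locally
finite energy up to the boundary and $\Phi \in C^\infty_0(\R^2)$, integration by
parts gives
\begin{equation} \label{parts}
\int_\HP J\nabla v \cdot \nabla\Phi = -\int_\R v\,\Phi_x \, dx.
\end{equation}
Thus the conormal derivative of $u$ is the derivative of the trace of $\tilde u$.

A direct calculation shows that, for any pair of functions $V = (v_1,v_2)$,
regarded as a column,
\begin{equation} \label{algebra}
A\nabla v_1 - J\nabla v_2 =
\begin{pmatrix} 0 & -a_{11} \\ 1 & -a_{21} \end{pmatrix} (JV_x + BV_t).
\end{equation}
In particular $W = (u,\tilde u)$ solves
\begin{equation} \label{system}
JW_x + B(x)W_t = 0.
\end{equation}
The matrix $B$ is bounded and elliptic. Indeed, each $\zeta \in \R^2$ has the
form $(\xi_2,(A\xi)_1)$, and then $B\zeta = ((A\xi)_2,\xi_1)$, so that
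\begin{equation} \label{Belliptic}
B\zeta \cdot \zeta = A\xi \cdot \xi \geq \mu|\zeta|^2,
\qquad \mu = \mu(\lambda,\Lambda) > 0.
\end{equation}

In Sections \ref{reduct}--\ref{global} we make the \emph{a priori assumptions}
that $\Omega = \HP$, that $A$ is smooth with bounded derivatives of all orders,
and that $u$ is the solution to \eqref{dirichlet} with data
$f \in C^\infty_0(\R)$. This solution exists by the Lax--Milgram theorem, and
testing with $(\pm u - \sup|f|)_+$ shows that $|u| \leq \sup|f|$. The usual local
regularity estimates \cite[\S\S8.3--8.4]{GT}, summed over unit squares, give
$\nabla u \in W^{m,2}(\HP)$ for every $m$. Hence $u$ is smooth up to the boundary
and
\[
g := \nu \cdot A\nabla u|_{t=0} = \tilde u_x(\cdot,0) \in L^2(\R).
\]
No constant will depend on the smoothness of $A$. We will prove the following.

\begin{theorem} \label{smooth}
There is a $p_0 = p_0(\lambda,\Lambda) \in (1,2]$ such that, under the a priori
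assumptions,
\begin{equation} \label{goal}
\|N_K(\nabla u)\|_{L^p(\R)} \leq C(p,K)\|f'\|_{L^p(\R)}
\qquad (1 < p < p_0, \ K > 1).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{smooth}]
The map $(x,t) \mapsto (x,t - \phi(x))$ takes $\Omega$ to $\HP$ and replaces $A$
by $\Theta^tA\Theta$, where
$\Theta = \left(\begin{smallmatrix} 1 & -\phi' \\ 0 & 1 \end{smallmatrix}\right)$.
The new matrix is of the same type, and the norms of the data change by bounded
factors. Each ball in the definition of $\widetilde{N}$ is mapped into the
rectangle in the definition of $N_K$ with $r = \delta(X)$, provided $K$ is large
in terms of $a$ and $\|\phi'\|_{L^\infty}$. So $(R)_p$ will follow if
\eqref{goal} holds for measurable $A$ and for every solution $u$ of finite energy
in $\HP$ whose trace $f$ has $f' \in L^p$. The same inequality for
$\widetilde{A}$ and $\tilde u$ then gives $(N)_p$, by \eqref{parts} and because
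$|\nabla\tilde u| \simeq |\nabla u|$.

Take $\zeta \in C^\infty_0(B_2(0))$ equal to one on $B_1(0)$, let $c_n$ be the
mean of $u$ over $\{X \in \HP \,|\, n < |X| < 2n\}$ and put
$w_n = \zeta(\cdot/n)(u - c_n)$. By Poincar\'e's inequality
$\nabla w_n \to \nabla u$ in $L^2$. By the trace inequality, the trace $f_n$ of
$w_n$ satisfies
\[
\|f_n' - \zeta(\cdot/n,0)f'\|_{L^p} \leq Cn^{\frac1p - 1}\|\nabla u\|_{L^2},
\]
so $f_n' \to f'$ in $L^p$. After mollifying $w_n$ slightly in $x$ we may also
assume $f_n \in C^\infty_0(\R)$. Let $A_n$ be mollifications of $A$ converging to
it almost everywhere, and let $u_n$ solve \eqref{dirichlet} with matrix $A_n$ and
data $f_n$. Testing the equations for $u_n$ and $u$ with $u_n - w_n$ gives
\[
\lambda\|\nabla(u_n - w_n)\|_{L^2} \leq \|A\nabla u - A_n\nabla w_n\|_{L^2} \to 0.
\]
Thus $\nabla u_n \to \nabla u$ in $L^2$, and so
$N_K(\nabla u) \leq \liminf N_K(\nabla u_n)$. Now apply \eqref{goal} to $u_n$ and
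use Fatou's lemma.
\end{proof}

\section{Reduction to an estimate on the boundary} \label{reduct}

In this section we control $u$ inside the domain by the function
\[
H = M(|f'| + |g|).
\]
We begin with the ordinary differential equation which arises from
\eqref{system}.

\begin{lemma} \label{ode}
Let $\xi \in \R \setminus \{0\}$ and let $Y \in W^{1,2}(\R,\C^2)$ satisfy
$JY' + i\xi BY = F$. Then, for every $x$,
\[
|Y(x)| \leq C\int_\R e^{-\mu|\xi||x-y|/2}|F(y)| \, dy.
\]
\end{lemma}

\begin{proof}
Fix $x$ and put $m(y) = e^{-\mu|\xi||x-y|/2}$. Since $iJ$ is Hermitian,
\[
(iJY \cdot \overline{Y})' = 2\Re(iJY' \cdot \overline{Y})
= 2\xi\Re(BY \cdot \overline{Y}) + 2\Re(iF \cdot \overline{Y}).
\]
Multiply by $m^2\operatorname{sgn}\xi$ and integrate by parts. We have
$\Re(BY \cdot \overline{Y}) \geq \mu|Y|^2$ by \eqref{Belliptic}, and
$|(m^2)'| \leq \mu|\xi|m^2$, so
\[
\mu|\xi|\int_\R |mY|^2 \leq 2\int_\R |mF||mY|.
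\]
The equation also gives $|(mY)'| \leq C|\xi||mY| + |mF|$. Therefore
\[
\|mY\|_{L^\infty}^2 \leq 2\int_\R |mY||(mY)'| \leq C\int_\R |mF||mY|
\leq C\|mF\|_{L^1}\|mY\|_{L^\infty}.
\]
As $m(x) = 1$, the lemma follows.
\end{proof}

\begin{theorem} \label{inside}
For every interval $I$ and every $x_0 \in \overline{I}$,
\begin{equation} \label{box}
\Big( \fint_{T(I)} |u - f(x_0)|^2 \Big)^{\frac12} \leq C|I|\,H(x_0).
\end{equation}
Consequently $N_K(\nabla u) \leq C(K)H$ everywhere on $\R$.
\end{theorem}

\begin{proof}
Let $W = (u,\tilde u)$ and define, in the sense of Plancherel,
\[
Y(x,\xi) = \int_0^\infty e^{-i\xi s}W_t(x,s) \, ds.
\]
Since $W_t \in W^{1,2}(\HP)$, we have $Y(\cdot,\xi) \in W^{1,2}(\R)$ for almost
every $\xi$. Differentiating \eqref{system} in $t$ and transforming, we find
\[
JY_x + i\xi BY = BW_t(\cdot,0) = -JW_x(\cdot,0) = (-g,f').
\]
Extend $W_t$ by zero to the lower half-plane. Then $W(x,t) - W(x,0)$ is the
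integral of $W_t(x,\cdot)$ against the \emph{odd} function
${\bf 1}_{(0,t)} - {\bf 1}_{(-t,0)}$, whose Fourier transform is
$2(1 - \cos t\xi)/(i\xi)$. By Plancherel's theorem, Lemma \ref{ode} and the
formula
\[
\int_\R \frac{1 - \cos t\xi}{|\xi|}\,e^{-\beta|\xi|} \, d\xi
= \log\Big(1 + \frac{t^2}{\beta^2}\Big) \qquad (\beta > 0),
\]
we obtain, for almost every $x$ and all $t > 0$,
\begin{align*}
|u(x,t) - f(x)|
& \leq \frac{1}{\pi}\int_\R \frac{1 - \cos t\xi}{|\xi|}\,|Y(x,\xi)| \, d\xi \\
& \leq C\int_\R \log\Big(1 + \frac{t^2}{|x-y|^2}\Big)(|f'| + |g|)(y) \, dy.
\end{align*}

To prove \eqref{box} we may rescale so that $|I| = 1$. For $t \leq 1$ the norm of
the last kernel in $L^2(I,dx)$ is at most $C(1 + |y - x_0|)^{-2}$. Minkowski's
inequality then gives $\|u(\cdot,t) - f\|_{L^2(I)} \leq CH(x_0)$. Also
$|f - f(x_0)| \leq H(x_0)$ on $I$, and \eqref{box} follows. The bound for $N_K$
comes from \eqref{box} with $I = (x_0 - 2Kr,x_0 + 2Kr)$ and the interior
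Caccioppoli inequality.
\end{proof}

\begin{remark}
Theorem \ref{smooth} is now reduced to the inequality
$\|g\|_{L^p} \leq C(p)\|f'\|_{L^p}$. Kenig and Rule deduce this inequality from
\cite{KKPT} in their preliminary section, so Theorem \ref{inside} already takes
the place of Sections 3--5 of \cite{KR}. The rest of this paper proves the
inequality directly.
\end{remark}

\section{Bounds for the conormal derivative with localised data} \label{local}

Here we estimate the conormal derivative in $L^1$ for data supported in an
interval (Lemma \ref{near}), and in $L^{p_0}$ for data vanishing on an interval
(Lemma \ref{far}). Both proofs rest on the following construction, which solves
the Cauchy problem for $L$ up to an error satisfying a Carleson condition.

\begin{lemma} \label{approx}
Let $f_1,f_2 \in C^\infty(\R)$ with $|f_1'|,|f_2'| \leq 1$. There are a function
$\rho$ and a vector field $E$, smooth on $\overline{\HP}$, such that
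$\rho(\cdot,0) = f_1$,
\begin{equation} \label{carleson}
|\nabla\rho| + |E| \leq C, \qquad
\int_{T(I)} |E|^2 \, \frac{dx\,dt}{t} \leq C|I| \quad \text{for all } I,
\end{equation}
and, for all $\Phi \in C^\infty_0(\R^2)$,
\begin{equation} \label{weak}
\int_\HP A\nabla\rho \cdot \nabla\Phi
= \int_\R f_2'\,\Phi \, dx + \int_\HP E \cdot \nabla\Phi.
\end{equation}
If $f_1 = 0$ and $f_2(x) = -x$, then moreover $ct \leq \rho \leq Ct$.
\end{lemma}

\begin{proof}
Fix an even $\theta \in C^\infty_0(-1,1)$ with $\theta \geq 0$ and
$\int\theta = 1$. For a constant $\eta \in (0,1)$ chosen below, write
\[
PF(x,t) = \int_\R F(x - \eta ty)\theta(y) \, dy.
\]
The matrix $PB$ is an average of values of $B$, so it satisfies
\eqref{Belliptic} and has a bounded inverse. Let $\mathcal{B}$ be a primitive of
$B$, let $V_0 = (f_1,f_2)$, and define
\[
Z = -(PB)^{-1}J\,PV_0', \qquad
S = t\operatorname{Id} + J(\mathcal{B} - P\mathcal{B}), \qquad
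V = PV_0 + SZ.
\]
Then $|Z| \leq C$ and $|\mathcal{B} - P\mathcal{B}| \leq C\eta t$, and
$V(\cdot,0) = V_0$. Writing $V = (v_1,v_2)$, we take
\[
\rho = v_1 \qquad \text{and} \qquad E = A\nabla v_1 - J\nabla v_2.
\]
Identity \eqref{weak} is then a case of \eqref{parts}.

If $V_0 = (0,-x)$, then $(PB)Z = (1,0)$, so
$Z_1 = (PB)Z \cdot Z \geq \mu|Z|^2 \geq c$. Also $|\rho - tZ_1| \leq C\eta t$.
These constants do not depend on $\eta$, and we now fix
$\eta = \eta(\lambda,\Lambda)$ so small that $\rho \simeq t$ in this case.

It remains to prove \eqref{carleson}. Since $PV_0' = J(PB)Z$, we have
\begin{align*}
V_x & = PV_0' + J(B - PB)Z + SZ_x = JBZ + SZ_x, \\
V_t & = Z + \partial_tPV_0 - J(\partial_tP\mathcal{B})Z + SZ_t.
\end{align*}
The leading terms $JBZ$ and $Z$ cancel in $JV_x + BV_t$. As $|S| \leq Ct$,
\eqref{algebra} gives
\[
|E| \leq C\big( t|\nabla PB| + t|\nabla PV_0'| + |\partial_tP\mathcal{B}|
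+ |\partial_tPV_0| \big).
\]
The right-hand side is at most a finite sum of terms
\[
C\Big| \int_\R F(x - \eta ty)\gamma(y) \, dy \Big|,
\qquad F \in \{B,V_0'\}, \quad \gamma \in \{\theta',(y\theta)',y\theta\}.
\]
These are bounded, and hence so are $E$ and $\nabla V$. On $T(I)$ they are
unchanged if $F$ is replaced by $F{\bf 1}_{3I}$. Each $\gamma$ has mean zero, so
$\int_0^\infty |\widehat\gamma(s)|^2\,ds/s$ is finite, and Plancherel's theorem
bounds the integral in \eqref{carleson} by
$C\int_{3I}(|B|^2 + |V_0'|^2) \leq C|I|$.
\end{proof}

We denote by $\delta_0$ the function $\rho$ with $f_1 = 0$ and $f_2(x) = -x$, so
that $\delta_0 \simeq t$. Given an interval $I$ of length one, choose
$\chi \in C^\infty_0(2I \times (-2,2))$ with $0 \leq \chi \leq 1$,
$|\nabla\chi| \leq C$ and $\chi = 1$ on $T(I)$. For $\psi$ smooth on
$\overline{T(2I)}$ put
\[
D(\psi) = \int_\HP t\chi^2|\nabla\psi|^2.
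\]
Taking $\Phi = \chi^2\psi$ in \eqref{weak}, and using \eqref{carleson} and the
Cauchy--Schwarz inequality, we get
\begin{equation} \label{key}
\Big| \int_\HP \chi^2A\nabla\rho \cdot \nabla\psi
- \int_\R f_2'\,\chi^2\psi \, dx \Big|
\leq CD(\psi)^{\frac12} + C\int_{T(2I)} |\psi|.
\end{equation}
Our hypotheses on $A$ are invariant under dilations, so the restriction to unit
intervals will cost nothing.

\begin{lemma} \label{near}
If $f \in C^\infty_0(I)$ and $r > 1$, then
\[
\int_\R |g| \leq C(r)|I|\Big( \fint_I |f'|^r \Big)^{\frac1r}.
\]
\end{lemma}

\begin{proof}
Let $\varphi \in C^\infty_0(\R)$ with $|\varphi| \leq 1$, and let $z$ solve
\eqref{dirichlet} with matrix $A^t$ and data $\varphi$. Then $|z| \leq 1$. Let
$b$ be the trace of the conjugate of $z$. If $\Phi \in C^\infty_0(\R^2)$ has
trace $f$, the equations for $u$ and $z$, together with \eqref{parts}, give
\begin{equation} \label{dual}
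\int_\R g\varphi = \int_\HP A\nabla u \cdot \nabla z
= \int_\HP A\nabla\Phi \cdot \nabla z = -\int_\R f'b.
\end{equation}
We claim that $\fint_I |b - b_I| \leq C$ for \emph{every} interval $I$. Since
$\int f' = 0$, the lemma follows from this claim, \eqref{dual}, H\"older's
inequality and Lemma \ref{jn}, on taking the supremum over $\varphi$.

To prove the claim we may assume $|I| = 1$. Testing the equation for $z$ with
$\chi^2\delta_0z$ gives
\[
\int_\HP \chi^2\delta_0A\nabla z \cdot \nabla z
= -\int_\HP \chi^2A\nabla\delta_0 \cdot \nabla(z^2/2)
- \int_\HP \delta_0z\,A\nabla(\chi^2) \cdot \nabla z.
\]
The left-hand side is at least $cD(z)$. By \eqref{key} with $\psi = z^2/2$ and
the Cauchy--Schwarz inequality, the right-hand side is at most
$C + CD(z)^{1/2}$. Hence $D(z) \leq C$.

Now let $f_1 \in C^\infty_0(I)$ with $|f_1'| \leq 1$, and let $\rho$ be given by
Lemma \ref{approx} with $f_2 = 0$. The last equality in \eqref{dual}, with $f_1$
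in place of $f$ and $\Phi = \chi^2\rho$, reads
\[
-\int_\R f_1'b = \int_\HP \chi^2A\nabla\rho \cdot \nabla z
+ \int_\HP \rho\,A\nabla(\chi^2) \cdot \nabla z.
\]
The first term is bounded by \eqref{key} with $\psi = z$. In the second,
$\nabla\chi$ vanishes on $T(I)$, and $|\rho| \leq |f_1| + Ct \leq Ct$ outside
$T(I)$, so this term is bounded by $CD(z)^{1/2}$. Thus $|\int f_1'b| \leq C$. But
$f_1'$ is an arbitrary function in $C^\infty_0(I)$ with mean zero and modulus at
most one, and the claim follows.
\end{proof}

\begin{lemma} \label{far}
There is a $p_0 = p_0(\lambda,\Lambda) \in (1,2]$ with the following property.
If $w$ is smooth on $\overline{T(5I)}$, solves $Lw = 0$ there and vanishes on
$5I$, then
\[
\Big( \fint_I |\nu \cdot A\nabla w|^{p_0} \Big)^{\frac{1}{p_0}}
\leq \frac{C}{|I|}\Big( \fint_{T(5I)} |w|^2 \Big)^{\frac12}.
\]
\end{lemma}

\begin{proof}
Let $U$ solve $LU = 0$ in $T(4I)$ with boundary values $|w|$. By the maximum
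principle and Lemma \ref{moser},
\begin{equation} \label{majorant}
|w| \leq U \leq C\Big( \fint_{T(5I)} |w|^2 \Big)^{\frac12}
\qquad \text{in } T(4I).
\end{equation}
We may assume that $U$ is not identically zero. Then it is positive in $T(4I)$
and smooth up to the open interval $4I$, on which
\[
k := -\nu \cdot A\nabla U = a_{22}U_t
\]
is positive by Hopf's lemma. By \eqref{majorant},
$|\nu \cdot A\nabla w| \leq k$. For an interval $I' \subset I$, let $X_{I'}$ be
the midpoint of the top side of $T(I')$. We will show that
\begin{equation} \label{reverse}
\fint_{I'} k \leq C\,\frac{U(X_{I'})}{|I'|}
\leq C\Big( \fint_{I'} k^{\frac12} \Big)^2.
\end{equation}
Lemma \ref{gehring} then gives $(\fint_I k^{p_0})^{1/p_0} \leq CU(X_I)/|I|$, and
\eqref{majorant} completes the proof.

Normalise so that $|I'| = 1$ and $U(X_{I'}) = 1$, and let $\chi$ and $D$ be
associated with $I'$. Since $U$ is a positive solution in $T(4I')$, Harnack's
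inequality along chains of balls gives
\begin{equation} \label{chain}
|\log U(x,t)| \leq C(1 + |\log t|) \qquad \text{in } T(3I').
\end{equation}
Therefore $\int_{T(3I')} U^q \leq C$ for a small $q = q(\lambda,\Lambda) > 0$,
and Lemma \ref{moser} yields
\begin{equation} \label{upper}
\int_\R \chi^2k = -\int_\HP A\nabla U \cdot \nabla(\chi^2) \leq C.
\end{equation}
This is the first inequality in \eqref{reverse}.

For the second, put $\psi = \log(U/\delta_0)$. Both $U/t$ and $\delta_0/t$ are
smooth and positive on $\overline{T(2I')}$, so $\psi$ is smooth there. On the
boundary $e^\psi = U_t/\partial_t\delta_0 \simeq k$, and \eqref{chain} gives
$\int_{T(2I')} |\psi| \leq C$. We test the equation for $U$ with
$\chi^2e^{-\psi}$. Since $e^{-\psi}\nabla U = \delta_0\nabla\psi + \nabla\delta_0$,
the result is
\[
\int_\HP (\delta_0A\nabla\psi + A\nabla\delta_0) \cdot
\big(\chi^2\nabla\psi - \nabla(\chi^2)\big)
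= \int_\R \chi^2ke^{-\psi} \leq C.
\]
The two terms containing $\nabla(\chi^2)$ are bounded by $C + CD(\psi)^{1/2}$.
The term quadratic in $\nabla\psi$ is at least $cD(\psi)$. To the remaining term
we apply \eqref{key} with $\rho = \delta_0$ and $f_2' = -1$. Altogether,
\[
cD(\psi) - \int_\R \chi^2\psi \, dx \leq C + CD(\psi)^{\frac12}.
\]
It follows that $\int_\R \chi^2\psi \geq -C$, and so
$\int_\R \chi^2\log k \geq -C$. Outside $I'$ we use $\log k \leq k$ and
\eqref{upper}, and conclude that $\int_{I'} \log k \geq -C$. By Jensen's
inequality $\int_{I'} k^{1/2} \geq c$, which is the second inequality in
\eqref{reverse}.
\end{proof}

\section{Bounds for the conormal derivative with arbitrary data} \label{global}

It remains to split general data into the two kinds treated in Section
\ref{local}. We do this on each component of a level set of $H$.

\begin{proof}[Proof of Theorem \ref{smooth}]
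Take $p_0$ from Lemma \ref{far}, let $1 < p < p_0$, and put $r = (1+p)/2$ and
$G = M(|f'|^r)^{1/r}$. By Theorem \ref{inside} and the maximal theorem, it is
enough to prove
\begin{equation} \label{last}
\|H\|_{L^p} \leq C(p)\|G\|_{L^p}.
\end{equation}
We know that $g \in L^2$, and $g \in L^1$ by Lemma \ref{near}, so the left-hand
side is finite.

Let $\alpha > 0$, $R > 1$ and $\varepsilon = R^{1-p_0}$. The set $\{H > \alpha\}$
is open and has finite measure. Let $I$ be one of its components, and suppose
that $G \leq \varepsilon\alpha$ at some point of $I$. At an endpoint $x_0$ of $I$
we have $H(x_0) \leq \alpha$. Choose $\zeta \in C^\infty_0(6I)$ equal to one on
$5I$ with $|\zeta'| \leq C/|I|$, and set $f_1 = \zeta\,(f - f(x_0))$. Since
$(\fint_{6I} |f'|^r)^{1/r} \leq \varepsilon\alpha$,
\[
\frac{\sup|f_1|}{|I|} + \Big( \fint_{6I} |f_1'|^r \Big)^{\frac1r}
\leq C\varepsilon\alpha.
\]
Let $u_1$ solve \eqref{dirichlet} with data $f_1$, let $u_2 = u - f(x_0) - u_1$,
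and let $g_1$ and $g_2$ be their conormal derivatives, so that $g = g_1 + g_2$.
Lemma \ref{near} gives
\begin{equation} \label{g1}
\fint_I (|f'| + |g_1|) \leq C(p)\varepsilon\alpha.
\end{equation}
The function $u_2$ vanishes on $5I$. By \eqref{box} and the bound
$|u_1| \leq \sup|f_1|$, we have
$(\fint_{T(5I)} |u_2|^2)^{1/2} \leq C\alpha|I|$. So Lemma \ref{far} gives
\begin{equation} \label{g2}
\fint_I |g_2|^{p_0} \leq C\alpha^{p_0}.
\end{equation}

An interval on which $|f'| + |g|$ has mean greater than $\alpha$ lies in
$\{H > \alpha\}$, and hence lies in $I$ if it meets $I$. Thus
$H = M((|f'| + |g|){\bf 1}_I)$ on $I$. Since $M$ is of weak types $(1,1)$ and
$(p_0,p_0)$, \eqref{g1} and \eqref{g2} imply
\[
|\{x \in I \,|\, H(x) > R\alpha\}|
\leq C(p)\Big( \frac{\varepsilon}{R} + \frac{1}{R^{p_0}} \Big)|I|
\leq C(p)R^{-p_0}|I|.
\]
The components not considered so far are contained in
$\{G > \varepsilon\alpha\}$. Summing over all components, we obtain
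\[
|\{H > R\alpha\}| \leq C(p)R^{-p_0}|\{H > \alpha\}|
+ |\{G > \varepsilon\alpha\}|.
\]
Multiplying by $p\alpha^{p-1}$ and integrating in $\alpha$ gives
\[
\|H\|_{L^p}^p \leq C(p)R^{p-p_0}\|H\|_{L^p}^p
+ (R/\varepsilon)^p\|G\|_{L^p}^p.
\]
As $p < p_0$, we may choose $R$ so large that $C(p)R^{p-p_0} \leq \frac12$. This
proves \eqref{last}, and with it Theorems \ref{smooth} and \ref{main}.
\end{proof}

\end{document}
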